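\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dS}{$d$-\textsc{Scattered Set}}

\title{A Short Proof of the Tight Treewidth Bounds\\ for $d$-Scattered Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices is $d$-scattered if its members are pairwise at distance at least $d$. Katsikarelis, Lampis and Paschos gave matching upper and lower bounds, with base $d$, for finding large $d$-scattered sets in graphs of treewidth $\tw$. We give short, self-contained proofs of both bounds:
\begin{itemize}
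\item For every fixed $d\ge2$, an $O^*((d-\epsilon)^{\tw})$-time algorithm would solve $q$-\textsc{SAT} in time $O^*((2-\delta)^n)$, with $\delta>0$ independent of $q$. The reduction uses each clause once and has no case distinction on the parity of $d$. It also gives the bound under the Primal Pathwidth SETH, without an intermediate promise problem.
\item The $d$-scattered sets of each size can be counted in time $O^*(d^{\tw})$, also when edges are weighted and $d$ is part of the input. The only state of a vertex is its distance to the partial solution, truncated at $d$.
\end{itemize}
\end{abstract}

\section{Introduction}

An instance of \dS\ consists of a graph $G$, whose edges have positive integer lengths, and an integer $k$. The question is whether $G$ has $k$ vertices at pairwise distance at least $d$. The instance is \emph{unweighted} if all lengths are 1. The unweighted case with $d=2$ is \textsc{Independent Set}.

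The main result of Katsikarelis, Lampis and Paschos~\cite{KLP} concerns treewidth and has two parts. Solutions can be counted in time $O^*(d^{\tw})$, and any smaller base would contradict the Strong Exponential Time Hypothesis (SETH). This paper reproves both parts in full. The results of~\cite{KLP} on other parameters and on approximation are not treated.

\paragraph{Our contribution:}
Section~\ref{sec:lb} proves the lower bound (Theorem~\ref{thm:lb}). The reduction of~\cite{KLP} stores an assignment in the positions of selected vertices along paths. These positions can drift, so the formula is repeated a linear number of times and a pigeonhole argument finds a repetition without drift. The gadgets depend on the parity of $d$, and the width is bounded through a search game. We remove all three steps. Assignments are encoded by vectors with a common coordinate sum, which cannot drift. A single gadget, forbidding one pair of vertices, serves for every $d$. The resulting graph consists of one piece of constant size per clause, so its path decomposition can be written down directly.

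Section~\ref{sec:dp} gives the algorithm (Theorem~\ref{thm:dp}). We decide whether to select a vertex only when it is forgotten, and we record exact truncated distances. Each partial solution then belongs to exactly one table entry, and no conditions on second-closest selections are needed. Every recurrence is immediate, and the fast join reduces to one observation about three integers.

\paragraph{Related work:}
Lower bounds of this kind, and the encoding of groups of variables on paths, go back to Lokshtanov, Marx and Saurabh~\cite{LMS}. The closest later proof is by Lampis~\cite{Lampis}, who obtained the bound for \dS\ under the weaker Primal Pathwidth SETH. He handles drift by first proving hardness of a promise constraint satisfaction problem in which values may change monotonically, and then reducing from that problem. Our reduction starts from the formula itself and recovers this bound as well (Corollary~\ref{cor:lb}). Hartmann and Marx~\cite{HM} extended the bound to subdivided graphs, a refinement that we do not pursue.

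Recent preprints by OpenAI~\cite{OpenAI} and by Anthropic report subexponential algorithms for $q$-\textsc{SAT} for every fixed $q$; see~\cite{MIT} for an account. These refute the SETH in its bounded-clause form. We make no use of them. The version for unbounded clauses and the pathwidth version have not, to our knowledge, been refuted (see~\cite{GMOPRZ}), and Corollary~\ref{cor:lb} covers both.

The individual tools are known, and our contribution lies in how they are combined. Codewords of equal weight appear in lower bounds for generalized domination~\cite{Focke,GM}. Bodlaender and Szil\'agyi~\cite{BS} attach pendant paths of length $d-1$ to keep vertices out of a scattered set. Distance vectors on a bag are a standard kind of state. Our join follows the ranked transforms of Bj\"orklund et al.~\cite{BHKK} and the state changes of van Rooij et al.~\cite{RBR}, and the pairing of the values $s$ and $d-s$ is already in~\cite{KLP}.

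\section{Definitions and Preliminaries}

We write $[1,d]=\{1,\dots,d\}$, and $O^*(\cdot)$ hides factors polynomial in the input size. The distance $\dist$ is always measured in the whole graph $G$. It is $\infty$ between different components and to the empty set.

A \emph{tree decomposition} of $G=(V,E)$ assigns a \emph{bag} $X_i\subseteq V$ to each node $i$ of a tree. Each edge must lie in some bag, and the bags containing any given vertex must form a nonempty subtree. The \emph{width} is the largest bag size minus one. If the tree is a path, we have a \emph{path decomposition}. In polynomial time and without increasing the width, a tree decomposition can be made \emph{nice}~\cite[Chapter~7]{Book}. This means that the tree is rooted, the root and the leaves have empty bags, and each non-leaf node $i$ is of one of three types:
\begin{itemize}
\item an \emph{introduce} node has one child $j$, and $X_i$ is $X_j$ plus one vertex;
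\item a \emph{forget} node has one child $j$, and $X_i$ is $X_j$ minus one vertex;
\item a \emph{join} node has two children $j,j'$, and $X_i=X_j=X_{j'}$.
\end{itemize}
Let $U_i$ be the set of vertices that occur in bags below $i$ but not in $X_i$. By the definition of a tree decomposition, every path from $U_i$ to $V\setminus U_i$ meets $X_i$. At a join node, $U_i$ is the disjoint union of $U_j$ and $U_{j'}$.

Let $\phi=C_1\wedge\dots\wedge C_m$ be a CNF formula on $n$ variables, with nonempty clauses in a given order. A variable is \emph{alive} at each position from its first to its last occurrence, inclusive. The \emph{width} $w$ of $\phi$ is the largest number of variables alive at one position. In particular, $w\le n$.

In $q$-\textsc{SAT}, each clause has at most $q$ literals. The SETH~\cite{IP} says that there is no $\delta>0$ such that $q$-\textsc{SAT} is solvable in time $O^*((2-\delta)^n)$ for every $q$. The \emph{primal graph} of $\phi$ joins two variables if they share a clause. The Primal Pathwidth SETH~\cite{Lampis} says that there is no $\delta>0$ such that 3-\textsc{SAT} is solvable in time $O^*((2-\delta)^{\pw})$ when a path decomposition of the primal graph of width $\pw$ is given.

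\section{Treewidth: The Lower Bound}\label{sec:lb}

Fix $d\ge2$, $0<\epsilon<1$ and $q$, and let $\phi$ be a $q$-\textsc{SAT} instance of width $w$. All graphs in this section are unweighted.

The idea is as follows. Split a path on $2d$ vertices into two halves, and select the $r$-th vertex of the first half and the $s$-th vertex of the second. Along the path they are $d+s-r$ apart, so the selection is allowed exactly when $r\le s$. The middle edge thus transmits one of $d$ values, but lets that value grow. If we send $p$ values at once and fix their sum, none of them can grow. For large $p$, fixing the sum costs almost nothing.

\paragraph{The code:}
Choose $p$ so large that $d^p/(2dp)>(d-\epsilon)^p$. The vectors in $[1,d]^p$ have at most $dp$ different coordinate sums, so some set $Z$ of at least $d^p/(dp)$ vectors has a common sum. For $\gamma=\lfloor\log_2|Z|\rfloor$ we get
\begin{equation}\label{eq:rate}
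|Z|\ \ge\ 2^\gamma\ >\ (d-\epsilon)^p\ >\ 1 .
\end{equation}
The constants $p$ and $\gamma$ depend only on $d$ and $\epsilon$.

\paragraph{Options and wires:}
Partition the variables into $t=\lceil w/\gamma\rceil$ \emph{groups}, so that at most $\gamma$ variables of each group are alive at any one position. To do so, color the variables greedily in order of first occurrence, giving different colors to variables that are alive together. This needs at most $w$ colors, which we merge $\gamma$ at a time. (For the bound in terms of $n$ alone, any partition into $\lceil n/\gamma\rceil$ groups of size at most $\gamma$ will do.)

A clause \emph{meets} a group if it contains one of its variables. Let $W_j$ be the set of variables that are alive at $j$ and belong to a group met by $C_j$. It includes the variables of $C_j$ and has size at most $q\gamma$. An \emph{option} of $C_j$ is an assignment to $W_j$ that satisfies $C_j$.

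For each group $F$, list in order the clauses that meet $F$. Whenever $C_j$ directly follows $C_i$ in this list, create a \emph{wire} $e$ from $i$ to $j$. It \emph{carries} the variables of $F$ that are alive at both $i$ and $j$. There are at most $\gamma$ of them, so we can fix an injection from their assignments into $Z$. In this way every option of $C_i$ or $C_j$ has a \emph{codeword} on $e$. Two options have the same codeword on $e$ exactly when they agree on the variables carried by $e$.

\paragraph{Conflict gadget:}
To put two vertices \emph{in conflict}, join them by a new path with $d-1$ edges. Make each inner vertex of this path the first vertex of a new path on $d$ vertices, called a \emph{tail}. The last vertex of a tail is its \emph{tip}.

\paragraph{Construction:}
The graph $G$ is built in three steps.
\begin{enumerate}
\item For each clause $C_j$, create a set $A_j$ with one vertex per option. Put every two vertices of $A_j$ in conflict.
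\item For each wire $e$ from $i$ to $j$ and each $l\in[1,p]$, create a path
\[
u^{e,l}_1,\dots,u^{e,l}_d,\ v^{e,l}_1,\dots,v^{e,l}_d .
\]
Its first \emph{half} (the $u$-vertices) belongs to $C_i$, and its second half belongs to $C_j$.
\item For each such path and each option of $C_i$, with codeword $a$ on $e$, put the option in conflict with all $u^{e,l}_r$ with $r\ne a_l$. Do the same for the options of $C_j$ and the vertices $v^{e,l}_r$.
\end{enumerate}
Call the sets $A_j$, the halves and the tails \emph{cells}, and let $k$ be the number of cells. The cells partition $V(G)$, and two vertices of the same cell are at distance less than $d$.

\begin{lemma}\label{lem:fwd}
If $\phi$ is satisfiable, then $G$ has a $d$-scattered set of size $k$.
\end{lemma}
\begin{proof}
From each $A_j$ select the restriction of a fixed satisfying assignment. The two selected options at the ends of a wire $e$ have the same codeword $a$ on $e$. Select $u^{e,l}_{a_l}$ and $v^{e,l}_{a_l}$ for every $l$. Finally, select all tips. This gives one vertex per cell, and no two selected vertices are in conflict.

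A tip is at distance at least $d$ from everything outside its tail. Consider then a path $P$ with fewer than $d$ edges between two selected vertices that are not tips. Tails are dead ends, so if $P$ uses one edge of a conflict gadget, it uses all $d-1$ edges of that gadget's connecting path. Then the ends of $P$ are in conflict, which is impossible. Hence $P$ lies within one path of Step~2. But the two selected vertices on such a path are $d$ edges apart, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bwd}
If $G$ has a $d$-scattered set of size $k$, then $\phi$ is satisfiable.
\end{lemma}
\begin{proof}
The set has exactly one vertex in each cell. Let $\alpha_j$ be the option it selects in $A_j$. Take a wire $e$ from $i$ to $j$, and let $a,b$ be the codewords of $\alpha_i,\alpha_j$ on $e$. By Step~3, the vertices selected in the halves of the $l$-th path of $e$ are $u^{e,l}_{a_l}$ and $v^{e,l}_{b_l}$. Their distance is at most $d+b_l-a_l$, so $a_l\le b_l$ for every $l$. Since $a$ and $b$ have the same sum, $a=b$. Thus $\alpha_i$ and $\alpha_j$ agree on the variables carried by $e$.

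Now let a variable $x$ occur in $C_i$ and $C_j$, with $i<j$. The wires of its group form a chain from $i$ to $j$. Each wire of this chain carries $x$, because $x$ is alive at all positions from $i$ to $j$. So $\alpha_i(x)=\alpha_j(x)$. Giving each variable this common value satisfies every clause.
\end{proof}

\begin{lemma}\label{lem:width}
For some constant $h=h(d,\epsilon,q)$, the graph $G$ has at most $hm$ vertices and a path decomposition of width less than $tp+h$. Both can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Let the \emph{piece} $H_j$ consist of $A_j$, the halves belonging to $C_j$, and the conflict gadgets attached to $A_j$. There are at most $2^{q\gamma}$ options and $2qp$ such halves, so $|H_j|$ is bounded by a constant $h$. The pieces partition $V(G)$, and the only edges between pieces are the middle edges $u^{e,l}_dv^{e,l}_1$.

Let the $j$-th bag consist of $H_j$ and the vertices $u^{e,l}_d$ of all wires $e$ from $i$ to $i'$ with $i<j\le i'$. Such a vertex lies in bags $i,\dots,i'$, and the last of these contains its middle edge. Every other vertex lies in one bag. So this is a path decomposition. Each group contributes at most one wire to a given bag, so bags have at most $tp+h$ vertices.
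\end{proof}

\begin{theorem}\label{thm:lb}
Fix $d\ge2$ and $\epsilon>0$. Suppose that unweighted \dS\ can be solved in time $O^*((d-\epsilon)^{\tw})$, or even just in time $O^*((d-\epsilon)^{\pw})$ given a path decomposition of width $\pw$. Then there is $\delta>0$ such that, for every $q$, $q$-\textsc{SAT} can be solved in time $O^*((2-\delta)^w)$ on formulas of width $w$, and hence in time $O^*((2-\delta)^n)$.
\end{theorem}
\begin{proof}
We may assume $\epsilon<1$. Define $\delta$ by $2-\delta=(d-\epsilon)^{p/\gamma}$. It does not depend on $q$, and $0<\delta<1$ by~\eqref{eq:rate}. By Lemmas~\ref{lem:fwd} and~\ref{lem:bwd}, running the algorithm on $(G,k)$ decides $\phi$. By Lemma~\ref{lem:width} and $t\le w/\gamma+1$, the time needed is a polynomial factor times
\[
(d-\epsilon)^{tp+h}\ \le\ (d-\epsilon)^{p+h}\,(2-\delta)^w . \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:lb}
Under the assumption of Theorem~\ref{thm:lb}, \textsc{SAT} with clauses of unbounded size can be solved in time $O^*((2-\delta)^n)$, and the Primal Pathwidth SETH is false.
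\end{corollary}
\begin{proof}
Replace each clause $\lambda_1\vee\dots\vee\lambda_r$ with $r>3$ by the consecutive clauses
\[
(\lambda_1\vee g_1),\ (\neg g_1\vee\lambda_2\vee g_2),\ \dots,\ (\neg g_{r-1}\vee\lambda_r),
\]
where the $g_i$ are new variables. Satisfiability is preserved, and at most two new variables are alive at any position. The result is a 3-\textsc{SAT} instance of width at most $n+2$.

For the second claim, each clause forms a clique in the primal graph and so lies in some bag of the given path decomposition. Choose such a bag for each clause and order the clauses accordingly. Every variable alive at $j$ then lies in the bag chosen for $C_j$, so $w\le\pw+1$.
\end{proof}

\section{Treewidth: The Counting Algorithm}\label{sec:dp}

Now $G=(V,E)$ is an edge-weighted graph on $n$ vertices, given with an integer $d\ge1$ and a nice tree decomposition of width $\tw$. We first compute all distances in $G$.

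\paragraph{Table description:}
For $K\subseteq V$ and $x\in V$, put $f_K(x)=\min\{d,\dist(x,K)\}$. If $x\notin K$, this value lies in
\[
R_x=\{d\}\cup\{\dist(x,u): u\ne x,\ \dist(x,u)<d\}\ \subseteq\ [1,d].
\]
The \emph{profile} of a set $K\subseteq U_i$ at node $i$ is the vector $(f_K(x))_{x\in X_i}$. It belongs to $\Omega_i=\prod_{x\in X_i}R_x$. For $a\in\Omega_i$, define the polynomial
\[
D_i[a]=\sum_K y^{|K|},
\]
where $K$ ranges over the subsets of $U_i$ that are $d$-scattered in $G$ and have profile $a$. At the root, $U_i=V$ and there is a single entry. Its coefficient of $y^k$ is the number of $d$-scattered sets of size $k$. We fill the tables bottom-up, starting each one at zero.

\paragraph{Leaf node:}
Here $U_i=X_i=\emptyset$, and the single entry is $1$.

\paragraph{Introduce node, with child $j$ and new vertex $v$:}
Here $U_i=U_j$, and every path from $v$ to $U_j$ meets $X_j$. So a set $K\subseteq U_j$ with profile $a$ at $j$ satisfies
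\[
f_K(v)=\min\bigl(\{d\}\cup\{a_x+\dist(x,v):x\in X_j\}\bigr).
\]
Copy each nonzero $D_j[a]$ to the entry indexed by $a$ extended with this value.

\paragraph{Forget node, with child $j$ and forgotten vertex $v$:}
Here $U_i=U_j\cup\{v\}$. A $d$-scattered set $K\subseteq U_j$ can be extended by $v$ exactly when $f_K(v)=d$. So, for each $a\in\Omega_j$, add $D_j[a]$ to the entry indexed by $(a_x)_{x\in X_i}$. If $a_v=d$, also add $yD_j[a]$ to the entry indexed by $(\min\{a_x,\dist(x,v)\})_{x\in X_i}$.

\paragraph{Join node, with children $j,j'$:}
A subset of $U_i$ splits uniquely into $K\subseteq U_j$ and $K'\subseteq U_{j'}$. Every path from $K$ to $K'$ meets $X_i$, so $\dist(K,K')\ge d$ exactly when $f_K(x)+f_{K'}(x)\ge d$ for all $x\in X_i$. With minima taken coordinatewise, this gives
\begin{equation}\label{eq:join}
D_i[c]=\sum_{\substack{\min(a,b)=c\\ a_x+b_x\ge d\text{ for all }x}}D_j[a]\,D_{j'}[b].
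\end{equation}

\paragraph{State changes:}
It remains to evaluate~\eqref{eq:join} without listing all pairs $(a,b)$. For $r,s\in[1,d]$, write $r\preceq s$ if $r=s$ or $r\ge\max\{s,d-s\}$. Note that $r\preceq s$ implies $r\ge s$. Call $r$ and $r'$ \emph{linked} if $r=r'$ or $r+r'\ge d$.

\begin{lemma}\label{lem:three}
We have $r\preceq s$ and $r'\preceq s$ if and only if $r,r'$ are linked and $\min\{r,r'\}\preceq s$.
\end{lemma}
\begin{proof}
This is clear if $r=r'$, so let $r<r'$. Both sides require $r\preceq s$, so assume it. Then $r'>s$, and $r'\preceq s$ means $r'\ge d-s$. We must show that this is equivalent to $r+r'\ge d$. If $r=s$, the two inequalities are the same. Otherwise $r'>r\ge\max\{s,d-s\}$, and both hold.
\end{proof}

\begin{lemma}\label{lem:join}
The table~\eqref{eq:join} can be computed in time $|\Omega_i|\cdot n^{O(1)}$.
\end{lemma}
\begin{proof}
Extend ``$\preceq$'' and ``linked'' to vectors by requiring them in every coordinate. For a table $T$ on $\Omega_i$, let $\widehat T[s]=\sum_{a\preceq s}T[a]$. This transform is the Kronecker product, over $x\in X_i$, of the $0/1$ matrices of $\preceq$ on $R_x$. Each of these matrices is triangular with unit diagonal and has at most $n$ rows. So we can apply or invert the transform one coordinate at a time, with at most $n^2|\Omega_i|$ additions and subtractions.

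Let $\rho(a)$ be the number of coordinates with $a_x<d/2$. With a new indeterminate $z$, put $P[a]=z^{\rho(a)}D_j[a]$ and $Q[b]=z^{\rho(b)}D_{j'}[b]$, and define
\[
H[c]=\sum_{\substack{\min(a,b)=c\\ a,b\text{ linked}}}P[a]\,Q[b].
\]
By Lemma~\ref{lem:three}, $\widehat H[s]=\widehat P[s]\,\widehat Q[s]$ for all $s$. So we obtain $H$ from two transforms, one entrywise product and one inverse transform.

In $H[c]$, the pair $(a,b)$ has $z$-exponent $\rho(a)+\rho(b)$. This equals $\rho(c)$ plus the number of coordinates in which both $a_x$ and $b_x$ are below $d/2$. For a linked pair, these are exactly the coordinates with $a_x+b_x<d$. Hence $D_i[c]$ is the coefficient of $z^{\rho(c)}$ in $H[c]$.

Every polynomial computed is a sum of distinct entries of one of the tables $P,Q,H$. It therefore has degree $O(n)$ and coefficients at most $2^n$, so each operation takes polynomial time.
\end{proof}

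\begin{theorem}\label{thm:dp}
Given an edge-weighted graph $G$, an integer $d\ge1$ and a tree decomposition of $G$ of width $\tw$, the number of $d$-scattered sets of each size can be computed in time $O^*(d^{\tw})$.
\end{theorem}
\begin{proof}
Make the decomposition nice and apply the rules above, which are correct by induction from the leaves. Since $|R_x|\le\min\{d,n\}$, each table has at most $\min\{d,n\}^{\tw+1}\le n\,d^{\tw}$ entries. Leaf, introduce and forget nodes take polynomial time per entry of their own and their child's table. Join nodes are handled by Lemma~\ref{lem:join}.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:lb} and~\ref{thm:dp} together give the tight treewidth result of~\cite{KLP}, and Corollary~\ref{cor:lb} gives the stronger form of the lower bound from~\cite{Lampis}.

The graphs of Section~\ref{sec:lb} are quite restricted. For fixed $d,\epsilon,q$ they have bounded degree. Moreover, if their vertices are listed piece by piece, each cut of this order is crossed by at most $tp+O(1)$ edges. Thus Theorem~\ref{thm:lb} and Corollary~\ref{cor:lb} remain true with cutwidth in place of pathwidth.

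\end{document}
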